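\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.8cm, vmargin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cD}{\overline{\mathcal{D}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\pp}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Multi-bubble solutions via automorphisms of the disk]{Multi-bubble solutions of the $H$-system with arbitrary degrees via automorphisms of the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $H$-system $\Delta v=2v_x\wedge v_y$ on the unit disk with small Dirichlet data. Fang, Wei, Zheng and Zhou proved that any finite union of unit spheres through the origin is the Hausdorff limit of the images of solutions built from bubbles of degree $2$. We give a short proof of this theorem, which also allows the degree of each bubble to be prescribed arbitrarily. Exact one-bubble solutions are moved apart by automorphisms of the disk and then glued by the contraction principle. Neither a finite-dimensional reduction nor an energy expansion is needed.
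\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\D\subset\R^2$ be the unit disk. This paper concerns solutions $v:\D\to\R^3$ of
\begin{equation}\label{e:main}
\begin{cases}
\Delta v=2v_x\wedge v_y & \text{ in }\D,\\
v=\eps\tilde g & \text{ on }\pp\D,
\end{cases}
\end{equation}
where $\tilde g$ is smooth and $\eps>0$ is small. The equation is known as the $H$-system, and its conformal solutions parametrize surfaces of constant mean curvature $1$. For small data, Hildebrandt \cite{Hildebrandt} found a small solution. If the data are not constant, there is also a large one, by the work of Brezis-Coron \cite{BC84}, Steffen \cite{Steffen} and Struwe \cite{Struwe}. Zero data admit only the zero solution (Wente \cite{Wente75}), and the large solutions concentrate as $\eps\to0^+$; see Sasahara \cite{Sasahara} and Isobe \cite{Isobe}.

\medskip

Brezis and Coron \cite{BC85} described the blow-up of solutions with bounded energy whose boundary values tend to zero in $H^{1/2}(\pp\D)\cap L^\infty(\pp\D)$. Along a subsequence, the images approach a finite connected union of unit spheres. They asked which unions occur. Chanillo and Malchiodi \cite{CM} realized every configuration of spheres through the origin with bubbles of degree $1$, and Fang, Wei, Zheng and Zhou \cite{FWZZ} did so with bubbles of degree $2$. Both proofs use a finite-dimensional reduction. In \cite{FWZZ} it rests on the nondegeneracy theorem of Sire-Wei-Zheng-Zhou \cite{SWZZ} for entire bubbles, and on a long expansion of the energy in ten parameters per bubble.

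\medskip

To state the result, identify $z=(x,y)$ with $x+iy$ and let
\[
\pi(z)=\frac{1}{1+|z|^2}\left(2x,\ 2y,\ |z|^2-1\right)
\]
be the inverse stereographic projection. For every rational function $R$, the map $\pi(R(z))$ solves the $H$-system in $\R^2$, and so do its rotations and translations in $\R^3$ (see \cite{BC85}). For an integer $m\geq1$, $\mu>0$ and $\xi,a,p\in\C$, we thus have the bubble of degree $m$
\begin{equation}\label{e:bubble}
\delta^{(m)}_{\mu,\xi,a,p}(z)=\pi\left(\Big(\frac{\zeta}{1-\bar a\zeta}\Big)^m+p\right),\qquad \zeta=\frac{z-\xi}{\mu}.
\end{equation}
Since $\frac{\zeta}{1-\bar a\zeta}=\frac{\zeta-a|\zeta|^2}{1-2a\cdot\zeta+|a|^2|\zeta|^2}$, the case $m=2$ is exactly the family $\delta_{\mu,\xi,a,p}$ of \cite{FWZZ}. Let $Pf$ denote $f$ minus the harmonic extension of $f|_{\pp\D}$. A solution of \eqref{e:main} splits as $v=u+\eps g$, where $u=Pv$ and $g$ is the harmonic extension of $\tilde g$. We look for $u$ of the form
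\begin{equation}\label{e:form}
u=\sum_{j=1}^kP\Q_j\delta^{(m_j)}_{\mu_j,\xi_j,a_j,p_j}+w,\qquad \Q_j\in SO(3),
\end{equation}
with a small remainder $w$.

\begin{theorem}\label{thm}
Let $S_1,\dots,S_k\subset\R^3$ be unit spheres through the origin, and let $\mathcal S$ be their union. Let $m_1,\dots,m_k$ be positive integers and let $\omega_1,\dots,\omega_k$ be distinct points of $\pp\D$. Then there are numbers $\eps_n\to0^+$, smooth maps $\tilde g_n$ bounded in $H^{1/2}(\pp\D)\cap L^\infty(\pp\D)$, and solutions $v_n=u_n+\eps_ng_n$ of \eqref{e:main} with boundary values $\eps_n\tilde g_n$, for which the following hold.
\begin{enumerate}
\item[(i)] Each $u_n$ has the form \eqref{e:form}, with $\Q_j$ independent of $n$ and $p_j=0$. As $n\to\infty$,
\[
\xi_j\to\omega_j,\qquad \frac{\mu_j}{1-|\xi_j|}\to0,\qquad a_j\to0,\qquad \|\nabla w\|_{L^2(\D)}+\|w\|_{L^\infty(\D)}\to0.
\]
\item[(ii)] Both $u_n(\D)$ and $v_n(\D)$ converge to $\mathcal S$ in the Hausdorff sense.
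\end{enumerate}
\end{theorem}

Taking all $m_j=2$ gives \cite[Theorem 1.1]{FWZZ}, and taking all $m_j=1$ gives \cite[Theorem 1.2]{CM}. The extension to higher degrees was suggested in \cite{FWZZ}.

\medskip

The proof takes two limits, one after the other. First we fix $\eps$. The restriction of a single bubble of degree $m$ and scale $\eps^{1/m}$ to $\D$ is an exact solution with boundary values of size $\eps$. By analyticity in $\eps$, its linearized \emph{Dirichlet} problem is invertible for all but countably many $\eps$. Then we move $k$ such solutions towards $\omega_1,\dots,\omega_k$ by automorphisms of the disk. This changes neither the size of their boundary values nor the norms of the inverse operators, while their interaction tends to zero. The sum can therefore be corrected to a solution, however large those norms are.

The idea of weakening the interaction by placing the bubbles near the boundary is due to \cite{CM} and is also used in \cite{FWZZ}. Gluing nondegenerate solutions that have been moved far apart by a noncompact symmetry group is the principle of Angenent's shadowing lemma \cite{Angenent}; here automorphisms of the disk replace translations. The outcome resembles the bridge principle of Smale \cite{Smale}. The decoupling of distant compact perturbations, used in the linear step, is familiar from Schr\"odinger operators with several wells \cite{KS}. We use no result of \cite{CM,FWZZ,SWZZ}. Unlike the construction in \cite{FWZZ}, ours gives no explicit relation between $1-|\xi_j|$ and $\eps$. Spheres that miss the origin are not treated.

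\medskip

Section \ref{s:prelim} recalls the classical tools. Section \ref{s:one} proves the nondegeneracy of one bubble in the disk, and Section \ref{s:multi} glues nondegenerate solutions. Theorem \ref{thm} is proved in Section \ref{s:proof}.

\medskip

\noindent{\bf Notations.}
\begin{enumerate}
\item Function spaces consist of $\R^3$-valued maps on $\D$ unless stated otherwise, and $e_3=(0,0,1)$.
\item $X$ is the Banach space $H_0^1\cap C(\cD)$ with norm $\|w\|=\|\nabla w\|_{L^2}+\|w\|_{L^\infty}$. The operator norm on $X$ is also written $\|\cdot\|$.
\item Solutions are weak solutions in $H^1\cap C(\cD)$. They are smooth in $\D$ by \cite{Wente69}.
\end{enumerate}

\section{Preliminary facts}\label{s:prelim}

For $f,h\in H^1$, let $B(f,h)$ be the solution of
\[
\Delta B(f,h)=f_x\wedge h_y+h_x\wedge f_y\ \text{ in }\D,\qquad B(f,h)=0\ \text{ on }\pp\D.
\]
The map $B$ is bilinear and symmetric, and it vanishes if one argument is constant. The $H$-system reads $\Delta v=\Delta B(v,v)$. We need three classical results.

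\smallskip

\noindent$\bullet$ \emph{Wente's inequality} (\cite{Wente69}, \cite[Lemma A.1]{BC84}), applied to each component. For $f,h\in H^1$ we have $B(f,h)\in X$ and
\begin{equation}\label{e:wente}
\|B(f,h)\|\leq C_0\|\nabla f\|_{L^2}\|\nabla h\|_{L^2}.
\end{equation}

\noindent$\bullet$ \emph{The $L^4$ estimate} (\cite[Section 7.1]{GM}). If $b\in H^1_0$ and $\Delta b=(F_1)_x+(F_2)_y$ with $F_1,F_2\in L^4$, then
\begin{equation}\label{e:CZ}
\|b\|_{W^{1,4}}\leq C\left(\|F_1\|_{L^4}+\|F_2\|_{L^4}\right).
\end{equation}

\noindent$\bullet$ \emph{The analytic Fredholm theorem} (\cite[Chapter VII, Theorem 1.9]{Kato}). Let $K(s)$ be compact operators on a complex Banach space, depending holomorphically on $s$ in a connected open set $\Omega\subset\C$. If $I-K(s)$ is invertible for one $s\in\Omega$, then it is invertible for all $s$ outside a discrete subset of $\Omega$.

\smallskip

We also use Morrey's embedding $W^{1,4}\subset C^{0,1/2}(\cD)$ and the compactness of $H^1\subset L^4$. For $U\in C^1(\cD)$, set
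\[
K_Uf:=2B(U,f).
\]

\begin{lemma}\label{l:K}
For $U\in C^1(\cD)$ and $f\in H^1$,
\begin{equation}\label{e:K}
\|K_Uf\|+\|K_Uf\|_{W^{1,4}}\leq C\|\nabla U\|_{L^\infty}\|f\|_{L^4},
\end{equation}
where $C$ is an absolute constant. In particular, $K_U$ is a compact operator on $X$.
\end{lemma}

\begin{proof}
In the sense of distributions,
\[
U_x\wedge f_y+f_x\wedge U_y=(f\wedge U_y)_x+(U_x\wedge f)_y.
\]
This is clear for smooth maps and follows in general by approximation. Now \eqref{e:CZ} and Morrey's embedding give \eqref{e:K}. Compactness follows because $X$ embeds compactly in $L^4$.
\end{proof}

We call a solution $U\in C^\infty(\cD)$ of the $H$-system \emph{nondegenerate} if $I-K_U$ is invertible on $X$. This means that the linearized equation $\Delta w=2(U_x\wedge w_y+w_x\wedge U_y)$ has no nonzero solution in $X$.

Finally, let $\phi$ be a holomorphic automorphism of $\D$. Under composition with $\phi$, both Laplacians and Jacobians acquire the factor $|\phi'|^2$, while the Dirichlet integral and the supremum are unchanged. Hence $U\circ\phi$ solves the $H$-system whenever $U$ does, and
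\begin{equation}\label{e:inv}
B(f\circ\phi,h\circ\phi)=B(f,h)\circ\phi,\qquad \|w\circ\phi\|=\|w\|
\end{equation}
for $f,h\in H^1$ and $w\in X$.

\section{Nondegeneracy for one bubble}\label{s:one}

For an integer $m\geq1$, $\Q\in SO(3)$ and $\eps>0$, consider the solution
\begin{equation}\label{e:U}
U_\eps(z):=\Q\left(\pi\Big(\frac{z^m}{\eps}\Big)-e_3\right)=\frac{2\eps}{\eps^2+|z|^{2m}}\,\Q\left(\re z^m,\ \im z^m,\ -\eps\right).
\end{equation}

\begin{prop}\label{p:one}
The restriction of $U_\eps$ to $\cD$ is nondegenerate for all but countably many $\eps>0$.
\end{prop}

\begin{proof}
Complexify $X$ and extend $B$ complex bilinearly. Lemma \ref{l:K} remains valid, as one sees by taking real and imaginary parts. If $\re\eps>0$, then $\eps^2\notin(-\infty,0]$, so $\eps^2+|z|^{2m}$ has no zero on $\cD$. The last expression in \eqref{e:U} therefore defines a holomorphic map $\eps\mapsto U_\eps$ from $\{\re\eps>0\}$ to $C^1(\cD;\C^3)$. By Lemma \ref{l:K}, $K_{U_\eps}$ is a holomorphic family of compact operators.

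As $\eps\to+\infty$ along the real axis, $z^m/\eps\to0$ in $C^1(\cD)$, and so $\|\nabla U_\eps\|_{L^\infty}\to0$. By \eqref{e:K}, $I-K_{U_\eps}$ is invertible for large real $\eps$. The analytic Fredholm theorem shows that it is invertible outside a discrete, hence countable, set. For real $\eps$ the operator is real, so invertibility on the complexification is the same as invertibility on $X$.
\end{proof}

\section{Gluing for multi-bubbles}\label{s:multi}

Fix distinct points $\omega_1,\dots,\omega_k\in\pp\D$. For $\rho\in(0,1)$, define automorphisms of $\D$ by
\[
\phi_j(z)=\frac{z-\rho\omega_j}{1-\rho\bar\omega_jz},\qquad\text{so that}\qquad \phi_j^{-1}(z)=\frac{z+\rho\omega_j}{1+\rho\bar\omega_jz}.
\]
These formulas show that, as $\rho\to1$,
\begin{equation}\label{e:limits}
\phi_j\to-\omega_j\ \text{ locally uniformly on }\cD\setminus\{\omega_j\},\qquad \phi_j^{-1}\to\omega_j\ \text{ pointwise on }\D.
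\end{equation}
Throughout this section, $U_1,\dots,U_k\in C^\infty(\cD)$ are fixed nondegenerate solutions of the $H$-system, and
\[
V_j:=U_j\circ\phi_j,\qquad V:=\sum_{j=1}^kV_j.
\]
Constants may depend on the $U_j$ but not on $\rho$.

\begin{prop}\label{p:glue}
For every $\rho$ close enough to $1$ there is $w_\rho\in X$ such that $V+w_\rho$ solves the $H$-system in $\D$. Moreover, $\|w_\rho\|\to0$ as $\rho\to1$.
\end{prop}

One estimate controls both the error and the linearized operator.

\begin{lemma}\label{l:interaction}
There is a function $\eta=\eta(\rho)$, tending to $0$ as $\rho\to1$, such that
\[
\|B(V_i,F\circ\phi_j)\|\leq\eta\,\|F\|_{W^{1,4}}\qquad\text{for all }i\neq j\text{ and all }F\in W^{1,4}.
\]
\end{lemma}

\begin{proof}
Let $\psi=\phi_j\circ\phi_i^{-1}$. By \eqref{e:inv}, \eqref{e:K} and Morrey's embedding,
\begin{align*}
\|B(V_i,F\circ\phi_j)\|&=\big\|B\big(U_i,\,F\circ\psi-F(-\omega_j)\big)\big\|\\
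&\leq C\,\|F\circ\psi-F(-\omega_j)\|_{L^4}
\leq C\,\|F\|_{W^{1,4}}\left(\int_\D|\psi+\omega_j|^2\right)^{1/4}.
\end{align*}
Since $\omega_i\neq\omega_j$, \eqref{e:limits} gives $\psi\to-\omega_j$ pointwise on $\D$. As $|\psi|\leq1$, the last integral tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:glue}]
Each $V_j$ satisfies $\Delta V_j=\Delta B(V_j,V_j)$. Hence, for $w\in X$, the map $V+w$ is a solution provided that $w=B(V+w,V+w)-\sum_jB(V_j,V_j)$. We write this equation as
\begin{equation}\label{e:fixed}
Lw=E+B(w,w),
\end{equation}
where
\[
E:=\sum_{i\neq j}B(V_i,V_j),\qquad L:=I-\sum_{j=1}^kA_j,\qquad A_j:=K_{V_j}.
\]

\noindent{\bf $\bullet$ The error.} Lemma \ref{l:interaction} with $F=U_j$ gives $\|E\|\leq C\eta$.

\smallskip

\noindent{\bf $\bullet$ The linear operator.} By \eqref{e:inv},
\[
A_jf=F\circ\phi_j,\qquad\text{where } F=K_{U_j}(f\circ\phi_j^{-1}).
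\]
Thus $A_j$ is conjugate to $K_{U_j}$ by an isometry of $X$. It follows that $I-A_j$ is invertible, and that $\|A_j\|$ and $\|(I-A_j)^{-1}\|$ do not depend on $\rho$. Moreover, \eqref{e:K} gives $\|F\|_{W^{1,4}}\leq C\|f\|_{L^\infty}\leq C\|f\|$. Since $A_iA_jf=2B(V_i,F\circ\phi_j)$, Lemma \ref{l:interaction} yields
\[
\|A_iA_j\|\leq C\eta\qquad\text{for }i\neq j.
\]
Now expand the product $\Pi:=(I-A_1)\cdots(I-A_k)$. Every term of $\Pi-L$ contains a factor $A_iA_j$ with $i\neq j$, so $\|\Pi-L\|\leq C\eta$. On the other hand, $\Pi$ is invertible and $\|\Pi^{-1}\|$ is bounded independently of $\rho$. By the Neumann series, there is a constant $M$ such that $L$ is invertible with $\|L^{-1}\|\leq M$ for all $\rho$ close to $1$.

\smallskip

\noindent{\bf $\bullet$ The fixed point.} Put $\Phi(w)=L^{-1}(E+B(w,w))$ and $r=2M\|E\|$. If $\|w\|,\|w'\|\leq r$, then \eqref{e:wente} gives
\[
\|\Phi(w)\|\leq\frac r2+MC_0r^2,\qquad \|\Phi(w)-\Phi(w')\|\leq 2MC_0r\,\|w-w'\|.
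\]
For $\rho$ close to $1$ we have $4MC_0r\leq1$, so $\Phi$ is a contraction of the closed ball of radius $r$ in $X$. Its fixed point $w_\rho$ solves \eqref{e:fixed}, and $\|w_\rho\|\leq r\leq C\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{s:proof}

In this section, constants depend only on $k$ and $m_1,\dots,m_k$. The center of $S_j$ is a unit vector, so it equals $-\Q_je_3$ for some $\Q_j\in SO(3)$. Let $U_j$ be the map \eqref{e:U} with $m=m_j$ and $\Q=\Q_j$. It maps $\C$ onto $S_j\setminus\{0\}$, and
\begin{equation}\label{e:tail}
|U_j(z)|=\frac{2\eps}{\sqrt{\eps^2+|z|^{2m_j}}}\leq C\eps\qquad\text{for }|z|\geq\frac12.
\end{equation}

By Proposition \ref{p:one}, there is a sequence $\eps=\eps_n\to0$ in $(0,1)$ along which $U_1,\dots,U_k$ are all nondegenerate. Fix $n$ and take $\phi_j$, $V_j$ and $V$ as in Section \ref{s:multi}. By \eqref{e:limits}, the set $D_j:=\{z\in\D:|\phi_j(z)|<1/2\}$ shrinks to $\omega_j$ as $\rho\to1$. Using Proposition \ref{p:glue}, we can therefore choose $\rho=\rho_n\in(1-\eps,1)$ so that $D_1,\dots,D_k$ are pairwise disjoint and there is a solution
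\[
v=V+w,\qquad w\in X,\qquad \|w\|\leq\eps.
\]
We check that $v_n:=v$ has the required properties, omitting the index $n$.

\smallskip

\noindent{\bf $\bullet$ The boundary data.} On $\pp\D$, \eqref{e:U} shows that $U_j=\eps G_j$, where
\[
G_j(z):=\frac{2}{1+\eps^2}\,\Q_j\left(\re z^{m_j},\ \im z^{m_j},\ -\eps\right).
\]
Hence $v=\eps g$ on $\pp\D$, with $g:=\sum_jG_j\circ\phi_j$. This map is harmonic and smooth on $\cD$, and $\|\nabla g\|_{L^2}+\|g\|_{L^\infty}\leq C$ by conformal invariance. So $v$ solves \eqref{e:main} with $\tilde g:=g|_{\pp\D}$, and $\tilde g$ is bounded in $H^{1/2}(\pp\D)\cap L^\infty(\pp\D)$ independently of $n$.

\smallskip

\noindent{\bf $\bullet$ The form of the solution.} Set
\[
\lambda_j=\eps^{1/m_j},\qquad \xi_j=\rho\omega_j,\qquad \mu_j=\lambda_j(1-\rho^2),\qquad a_j=\lambda_j\xi_j.
\]
With $\zeta=(z-\xi_j)/\mu_j$ we have
\[
\frac{\phi_j(z)}{\lambda_j}=\frac{\mu_j\zeta}{\lambda_j\,(1-\rho^2-\mu_j\bar\xi_j\zeta)}=\frac{\zeta}{1-\bar a_j\zeta}.
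\]
Comparing \eqref{e:bubble} with \eqref{e:U}, we find $V_j=\Q_j\delta^{(m_j)}_{\mu_j,\xi_j,a_j,0}-\Q_je_3$. Since $P$ annihilates constants and $Pw=w$,
\[
u=Pv=\sum_{j=1}^kP\Q_j\delta^{(m_j)}_{\mu_j,\xi_j,a_j,0}+w.
\]
As $n\to\infty$ we have $\rho\to1$, $\lambda_j\to0$ and $\|w\|\to0$. This proves (i).

\smallskip

\noindent{\bf $\bullet$ The image.} By \eqref{e:tail}, $|V_j|\leq C\eps$ on $\cD\setminus D_j$. The $D_j$ are disjoint, so
\begin{equation}\label{e:image}
|v-V_j|\leq C\eps\ \text{ on }D_j,\qquad |v|\leq C\eps\ \text{ on }\cD\setminus(D_1\cup\dots\cup D_k).
\end{equation}
Since $V_j$ takes values in $S_j$ and $0\in\mathcal S$, every point of $v(\cD)$ lies within $C\eps$ of $\mathcal S$.

Conversely, let $q\in S_j$. If $q=U_j(z)$ for some $|z|<1/2$, then $\phi_j^{-1}(z)\in D_j$, and \eqref{e:image} gives $|v(\phi_j^{-1}(z))-q|\leq C\eps$. Otherwise $|q|\leq C\eps$ by \eqref{e:tail}, so $q$ lies within $C\eps$ of $v(\pp\D)$. The Hausdorff distance between $v(\cD)$ and $\mathcal S$ is thus at most $C\eps$. The same bound holds for $v(\D)$, which is dense in $v(\cD)$, and for $u(\D)$, because $|u-v|=\eps|g|\leq C\eps$. This proves (ii), and with it the theorem. \qed

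\end{document}
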